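\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ed}{\,\mathrm{d}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathrm{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\Hdiv}{H(\mathrm{div})}

\begin{document}

\title[Minimality of smooth $H(\mathrm{div})$ geodesics]{A short proof of the minimality of smooth $H(\mathrm{div})$ geodesics among generalized flows}
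\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gallou\"et, Natale and Vialard proved that, on a convex domain and for short times, a smooth $H(\mathrm{div})$ geodesic is the unique minimizer of the action among generalized flows on the cone. We give an elementary proof of this theorem. It rests on one explicit inequality between two paths on the cone, which holds however far apart they are and whether or not they visit the apex. Of the three original smallness assumptions, we need only an upper bound on the cone Hessian of the pressure, with the optimal constant. The same proof gives a stability estimate, and short-time minimality on domains which are not convex.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following two-point problem on the diffeomorphism group of a compact domain $M\subset\R^d$, whose normalized Lebesgue measure is denoted by $\rho_0$.

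\begin{problem}[$\Hdiv$ geodesic problem]\label{prob:det}
Among the smooth curves $t\in[0,T]\mapsto\varphi_t\in\mathrm{Diff}(M)$ with prescribed endpoints $\varphi_0$ and $\varphi_T$, minimize
\begin{equation}\label{eq:action}
\int_0^T l(u_t)\ed t\,,\qquad l(u)\coloneqq\int_M |u|^2+\frac14|\mathrm{div}\,u|^2\ed\rho_0\,,\qquad u_t\coloneqq\dot\varphi_t\circ\varphi_t^{-1}\,.
\end{equation}
\end{problem}

For $d=1$ the critical points solve the Camassa-Holm equation \cite{CH}. The induced distance is non-degenerate \cite{MM}, but it is weak: a curve of small action may move some particles very far, or almost annihilate the Jacobian. The minimality of a smooth geodesic is therefore a global question, even for short times.

Gallou\"et and Vialard \cite{GV} rewrote the problem on the cone $\cone$ over $M$. There, a geodesic becomes a family of trajectories $z^*_t=[\varphi_t(x),\lambda_t(x)]$, with $\lambda_t=\sqrt{|\mathrm{Jac}\,\varphi_t|}$, driven by the potential $r^2P$, where $P$ is a pressure. They deduced short-time minimality, globally on the unit circle and locally in general. The global theorem in any dimension is due to Gallou\"et, Natale and Vialard \cite[theorem 6.4]{GNV}, who also allow as competitors the \emph{generalized flows}, which are measures on paths in $\cone$. They assume that $M$ is convex and that, along all trajectories,
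\begin{equation}\label{eq:GNV}
\begin{gathered}
|\mathrm{Hess}^{g_\cone}(r^2P)(w,w)|\leq\frac{C_0\pi^2}{T^2}|w|^2_{g_\cone}\,,\\
d_\cone(z^*_{t_0},z^*_{t_1})\leq\frac{\min\lambda}{4}\,,\qquad
\big[\beta^2+(\beta+1)^2\big]\|P\|_{C^0}\leq\frac{3}{2T^2}\,.
\end{gathered}
\end{equation}
Here $\beta=2\max\lambda/\min\lambda$, and $C_0>0$ is a constant obtained by compactness. Their conclusion is that the geodesic is a minimizer, and that it is the only one up to rescaling if the first and third inequalities are strict. On the unit circle they need only the first inequality, with $C_0=2$ \cite[corollary 6.5]{GNV}. The minimality result of \cite[theorem 13]{DNTV} on the interval relies in turn on this work.

\subsection{Contributions}
We give a direct proof of the theorem of \cite{GNV}, whose tools are the chain rule, the tangent inequality for a convex function of two variables, and the Poincar\'e inequality on an interval. It also yields more. We show that:
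\begin{itemize}
\item the theorem holds with $C_0=2$ and without the last two assumptions in \eqref{eq:GNV}, by a single argument for convex domains and for the unit circle (corollary \ref{cor:GNV}). No larger constant is valid for all convex domains (section \ref{sec:examples});
\item an upper bound on the Hessian is enough, and the excess action of a generalized flow controls its distance to the geodesic (theorem \ref{th:main});
\item short-time minimality does not require $M$ to be convex (corollary \ref{cor:short}).
\end{itemize}
The other results of \cite{GNV}, such as the existence of generalized minimizers and of their pressure, are neither used nor revisited.

\subsection{Brenier's argument for the incompressible Euler equations}
Like \cite{GV,GNV}, we follow the plan of Brenier \cite{Brenier}; see \cite{DHM} for a recent version on the torus. The integral of the pressure is the same for all admissible flows, so it can be subtracted from the action. One then shows that each trajectory minimizes the modified action between its own endpoints. In Euclidean space this is done by expanding the kinetic energy in the difference $z_t-z^*_t$, integrating the linear term by parts, and applying the Poincar\'e inequality.

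\subsection{Jacobi fields and the apex}
On the cone, \cite{GV,GNV} replace the difference $z_t-z_t^*$ by the geodesic from $z^*_t$ to $z_t$, and estimate Jacobi fields along it. This requires the geodesic to avoid the apex. Three further arguments are therefore needed in \cite{GNV}: an exit-time estimate for the paths which leave a neighborhood of the trajectory, which is the source of the last two assumptions in \eqref{eq:GNV}; a separate bound for loops based at the apex; and a decomposition and rescaling of generalized flows, to recover their endpoints from the boundary condition.

We keep only the initial velocity of the connecting geodesic. It has a closed formula which makes sense on the whole cone, and we differentiate this formula in time. The result is a sum of non-negative terms, so that neither Jacobi fields nor localization are needed, and loops at the apex are a particular case. The endpoints of a generalized flow are then identified by inserting one test function in the boundary condition.

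\subsection{Convexity on the cone}
Two known facts explain why this computation succeeds. First, the cone over a short segment is a plane sector \cite{BBI}. This underlies the study of convex potentials of the form $r^2P$ by Liero, Mielke and Savar\'e \cite[section 5.1]{LMS16}. Second, the cone over a convex domain is a $\mathrm{CAT}(0)$ space, by Berestovskii's theorem \cite[theorem II.3.14]{BH}. For such targets, Korevaar and Schoen \cite{KS} showed that the energy is convex, with a remainder involving the derivative of the distance between the two maps. The first inequality in \eqref{eq:two} below is an infinitesimal form of theirs. We prove it by hand, and none of these results is invoked.

\subsection{Structure of the paper}
Section \ref{sec:notation} fixes the notation and introduces the coordinates in which we compute. Section \ref{sec:generalized} describes the relaxed problem. Section \ref{sec:minimality} contains the proof, apart from a routine verification left to the appendix. Section \ref{sec:examples} shows that the constant is optimal.

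\section{Notation and preliminaries}\label{sec:notation}

In this section we collect the definitions concerning the cone, keeping the notation of \cite{GNV} where possible.

\subsection{The base space and the cone}
The space $M$ is either the closure of a bounded open subset of $\R^d$ with Lipschitz boundary, or a product of $d$ circles $S^1_R=\R/2\pi R\mathbb{Z}$ whose radii are all at least $1$. We let $\hat M$ be the convex hull of $M$ in the first case, and $M$ itself in the second. On a domain, a function is called smooth if it has a smooth extension to the ambient space. On a torus, $x-y$ stands for a shortest representative of the difference. It is unique, and smooth in $(x,y)$, as long as $|x-y|<\pi$.

The cone $\cone$ is obtained from $M\times\R_{\geq0}$ by collapsing $M\times\{0\}$ to one point $o$, the apex. Its points are written $[x,r]$, its metric tensor is $g_\cone=r^2|\mathrm{d}x|^2+\mathrm{d}r^2$, and its distance is given by
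\begin{equation}
d_\cone([x,r],[y,s])^2=r^2+s^2-2rs\cos\theta\,,\qquad\theta\coloneqq\min(|x-y|,\pi)\,.
\end{equation}
A function of points or of paths in $\cone$ is \emph{$k$-homogeneous} if multiplying all radii by $m>0$ multiplies its value by $m^k$. For a function $P$ on $\hat M$ we set
\begin{equation}\label{eq:H}
H_P\coloneqq\begin{pmatrix}\nabla^2P+2P\,I_d&\nabla P\\ (\nabla P)^T&2P\end{pmatrix}.
\end{equation}
This is the matrix of $\mathrm{Hess}^{g_\cone}(r^2P)$ in the orthonormal frame $(r^{-1}\partial_{x_1},\dots,r^{-1}\partial_{x_d},\partial_r)$.

\subsection{Absolutely continuous paths}
Let $\Omega\coloneqq C^0([0,T];\cone)$, and let $\mathrm{o}\in\Omega$ be the constant path at the apex. A path $\z\in\Omega$, written $z_t=[x_t,r_t]$, belongs to $AC^2$ if $r$ is absolutely continuous, $x$ is locally absolutely continuous on $\{r>0\}$, and
\begin{equation}
\A(\z)\coloneqq\int_0^T|\dot z_t|^2\ed t<+\infty\,,\qquad|\dot z_t|^2\coloneqq r_t^2|\dot x_t|^2+\dot r_t^2\,,
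\end{equation}
with the convention $\dot x=0$ on $\{r=0\}$. This agrees with the usual metric definition \cite[section 8.1]{LMS18}. For all other paths, $\A(\z)\coloneqq+\infty$.

We use two standard facts on absolutely continuous functions on $[0,T]$. Two such functions have the same derivative almost everywhere on the set where they coincide. If such a function $\delta$ vanishes at $0$ and $T$, it satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\int_0^T\dot\delta^2\ed t\geq\frac{\pi^2}{T^2}\int_0^T\delta^2\ed t\,.
\end{equation}

\subsection{Cartesian coordinates relative to a base point}
Given $y\in M$, we attach to each point $[x,r]\in\cone$ the coordinates
\begin{equation}\label{eq:XY}
X\coloneqq r\sin\theta\;n\in\R^d\,,\qquad Y\coloneqq r\cos\theta\in\R\,,
\end{equation}
where $n\coloneqq(x-y)/\theta$ if $0<\theta<\pi$, and $n\coloneqq0$ otherwise. They need not determine the point, but for every $s\geq0$ they satisfy
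\begin{equation}\label{eq:pyth}
|X|^2+Y^2=r^2\,,\qquad|X|^2+(Y-s)^2=d_\cone([x,r],[y,s])^2\,.
\end{equation}
Note that $X\neq0$ exactly when $r>0$ and $0<\theta<\pi$, and that
\begin{equation}\label{eq:axis}
X=0\ \text{ and }\ Y>0\quad\Longrightarrow\quad x=y\ \text{ and }\ Y=r\,.
\end{equation}
The next lemma, which is checked in the appendix, allows us to differentiate these coordinates.

\begin{lemma}\label{lem:ac}
If $\z\in AC^2$ and $y\in C^1([0,T];M)$, the coordinates $(X_t,Y_t)$ of $z_t$ relative to $y_t$ are absolutely continuous on $[0,T]$.
\end{lemma}

\section{Smooth geodesics and generalized flows}\label{sec:generalized}

In this section we recall the geodesic equations of \cite{GV} and the relaxation of \cite{GNV}.

A \emph{smooth geodesic} is a smooth curve $t\in[0,T]\mapsto\varphi_t\in\mathrm{Diff}(M)$ with the following property. Setting $\lambda_t\coloneqq\sqrt{|\mathrm{Jac}\,\varphi_t|}$, there is a smooth pressure $P:[0,T]\times M\to\R$ such that, for each $\xi\in M$, the pair $(y_t,s_t)=(\varphi_t(\xi),\lambda_t(\xi))$ solves
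\begin{equation}\label{eq:geodesic}
\left\{
\begin{array}{l}
s\ddot y+2\dot s\dot y+\frac12s\nabla P(t,y)=0\,,\\[2pt]
\ddot s-s|\dot y|^2+sP(t,y)=0\,.
\end{array}
\right.
\end{equation}
The system is linear in $s$, so $(\varphi_t(\xi),m\lambda_t(\xi))$ is also a solution for every $m\geq0$.

A \emph{generalized flow} is a Borel probability measure on $\Omega$. The geodesic defines a generalized flow and a measure on $\cone^2$, namely
\begin{equation}\label{eq:mustar}
\bmu^*\coloneqq[\varphi,\lambda]_\#\rho_0\,,\qquad\bgamma\coloneqq([\varphi_0,\lambda_0],[\varphi_T,\lambda_T])_\#\rho_0\,,
\end{equation}
where $[\varphi,\lambda](\xi)$ is the path $t\mapsto[\varphi_t(\xi),\lambda_t(\xi)]$.

\begin{problem}[Generalized $\Hdiv$ geodesic problem]\label{prob:gen}
Call a generalized flow $\bmu$ admissible if
\begin{equation}\label{eq:coupling}
\int_\Omega f(z_0,z_T)\ed\bmu(\z)=\int_{\cone^2}f\ed\bgamma
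\end{equation}
for each continuous $2$-homogeneous $f:\cone^2\to\R$, and
\begin{equation}\label{eq:marginal}
\int_\Omega\int_0^Tf(t,x_t)\,r_t^2\ed t\ed\bmu(\z)=\int_0^T\int_Mf\ed\rho_0\ed t
\end{equation}
for each $f\in C^0([0,T]\times M)$. Minimize $\A(\bmu)\coloneqq\int_\Omega\A\ed\bmu$ over the admissible flows.
\end{problem}

Any smooth curve in $\mathrm{Diff}(M)$ with endpoints $\varphi_0$ and $\varphi_T$ defines a generalized flow as in \eqref{eq:mustar}. By the change of variables formula and the identity $2\dot\lambda=\lambda\,(\mathrm{div}\,u)\circ\varphi$, this flow is admissible and its action is \eqref{eq:action}. In particular, $\bmu^*$ is admissible.

Uniqueness has to be understood modulo the following \emph{rescaling}, which originates in \cite{LMS18}. If $\sigma:\Omega\to\R$ is $1$-homogeneous and positive $\bmu$-almost everywhere, $\mathrm{dil}_{\sigma,2}\,\bmu$ is the image of the measure $\sigma^2\bmu$ under the map $\z\mapsto[x,r/\sigma(\z)]$. This operation changes neither the action nor the integrals in \eqref{eq:coupling} and \eqref{eq:marginal}. The same is true of replacing $\bmu$ by its restriction $\bmu^{\mathrm{o}}$ to $\Omega\setminus\{\mathrm{o}\}$.

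\section{Minimality of smooth geodesics}\label{sec:minimality}

In this section we first compare one trajectory with an arbitrary path, and then integrate the resulting inequality. We suppose that $P$ is smooth on $[0,T]\times\hat M$, choosing an extension if $M$ is a non-convex domain. Our only assumption is that
\begin{equation}\label{eq:hess}
H_{P(t,\cdot)}(x)\leq2\kappa\,I_{d+1}\qquad\text{for all }(t,x)\in[0,T]\times\hat M\,,
\end{equation}
for some constant $\kappa$. As in \cite{Brenier,GNV}, the modified action of $\z\in AC^2$ is
\begin{equation}
\B(\z)\coloneqq\int_0^T|\dot z_t|^2-r_t^2P(t,x_t)\ed t\,.
\end{equation}

\begin{lemma}\label{lem:path}
Assume \eqref{eq:hess}. Let $(y,s):[0,T]\to M\times\R_{\geq0}$ be a $C^2$ solution of \eqref{eq:geodesic}, and let $z^*_t\coloneqq[y_t,s_t]$. Then every $\z\in AC^2$ with $z_0=z_0^*$ and $z_T=z_T^*$ satisfies
\begin{equation}\label{eq:path}
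\B(\z)-\B(\z^*)\geq\Big(\frac{\pi^2}{T^2}-\kappa\Big)\int_0^Td_\cone(z_t,z_t^*)^2\ed t\,.
\end{equation}
\end{lemma}

\begin{proof}
We omit $t$ from the notation. Let $(X,Y)$ be the coordinates \eqref{eq:XY} of $z$ relative to $y$, let $v\coloneqq\dot y$, and let $\delta\coloneqq d_\cone(z,z^*)$. By lemma \ref{lem:ac} and \eqref{eq:pyth}, the functions $X$, $Y-s$ and $\delta$ are absolutely continuous and vanish at $0$ and $T$.

\medskip
\noindent\emph{Step 1: integration by parts.} Set
\begin{equation}
U\coloneqq\dot X+Yv\,,\qquad V\coloneqq\dot Y-v\cdot X\,,\qquad L\coloneqq s\nabla P(y)\cdot X+2sP(y)(Y-s)\,.
\end{equation}
System \eqref{eq:geodesic} says that $\frac{\mathrm{d}}{\mathrm{d}t}(sv)=-\dot sv-\frac12s\nabla P(y)$ and $\ddot s=s|v|^2-sP(y)$. Hence
\begin{equation}
\frac{\mathrm{d}}{\mathrm{d}t}\big[sv\cdot X+\dot s(Y-s)\big]=sv\cdot U+\dot sV-|\dot z^*|^2-\frac L2\,.
\end{equation}
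The bracket vanishes at $0$ and $T$, so the right-hand side has zero integral. Subtracting twice this integral from $\B(\z)-\B(\z^*)$, we get
\begin{equation}\label{eq:identity}
\B(\z)-\B(\z^*)=\int_0^TE-D\ed t\,,\qquad
\left\{
\begin{array}{l}
E\coloneqq|\dot z|^2+|\dot z^*|^2-2(sv\cdot U+\dot sV)\,,\\[2pt]
D\coloneqq r^2P(x)-s^2P(y)-L\,.
\end{array}
\right.
\end{equation}
In view of \eqref{eq:poincare}, it remains to prove that, almost everywhere,
\begin{equation}\label{eq:two}
E\geq\dot\delta^2\qquad\text{and}\qquad D\leq\kappa\delta^2\,.
\end{equation}

\medskip
\noindent\emph{Step 2: the kinetic term.} On the open set $\{X\neq0\}$, write $v=an+v^\perp$ and $\dot x=bn+\dot x^\perp$, with $v^\perp$ and $\dot x^\perp$ orthogonal to $n$. Differentiating $x-y=\theta n$ gives $\dot\theta=b-a$ and $\theta\dot n=\dot x^\perp-v^\perp$. With $c\coloneqq\sin\theta/\theta$, the components of $(U,V)$ are therefore
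\begin{equation}
\begin{gathered}
U\cdot n=\dot r\sin\theta+rb\cos\theta\,,\qquad V=\dot r\cos\theta-rb\sin\theta\,,\\
U^\perp=rc\,\dot x^\perp-r(c-\cos\theta)\,v^\perp\,.
\end{gathered}
\end{equation}
In particular $|\dot z|^2=(U\cdot n)^2+V^2+r^2|\dot x^\perp|^2$, and so
\begin{equation}\label{eq:squares}
\begin{aligned}
E={}&(U\cdot n-sa)^2+(V-\dot s)^2\\
&+\big(r^2|\dot x^\perp|^2+s^2|v^\perp|^2-2c\,rs\,\dot x^\perp\cdot v^\perp\big)+2rs(c-\cos\theta)|v^\perp|^2\,.
\end{aligned}
\end{equation}
Both terms of the second line are non-negative, because $0\leq c\leq1$ and $c\geq\cos\theta$ on $(0,\pi)$. Moreover $\delta>0$, and differentiating \eqref{eq:pyth} gives
\begin{equation}
\delta\dot\delta=X\cdot\dot X+(Y-s)(\dot Y-\dot s)=|X|\,(U\cdot n-sa)+(Y-s)(V-\dot s)\,.
\end{equation}
By the Cauchy-Schwarz inequality, the first line of \eqref{eq:squares} is at least $\dot\delta^2$.

On the set $\{X=0\}$ we have $r=|Y|$ and $\delta=|Y-s|$. Almost everywhere on this set, it follows that $\dot X=0$, $\dot r^2=\dot Y^2$ and $\dot\delta^2=(\dot Y-\dot s)^2$, whence
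\begin{equation}
E-\dot\delta^2=r^2|\dot x|^2+(s^2-2sY)|v|^2\,.
\end{equation}
This is non-negative where $Y\leq0$. Where $Y>0$, \eqref{eq:axis} gives $Y=r$ and $x=y$, so almost everywhere $\dot x=v$ and the expression equals $(r-s)^2|v|^2$.

\medskip
\noindent\emph{Step 3: the pressure term.} Fix $t$ and let $Q\coloneqq\kappa-P$. By \eqref{eq:hess} we have $H_Q\geq0$, and in particular $Q\geq0$. Since $\delta^2=r^2-s^2-2s(Y-s)$,
\begin{equation}\label{eq:tangent}
\kappa\delta^2-D=r^2Q(x)-s^2Q(y)-s\nabla Q(y)\cdot X-2sQ(y)(Y-s)\,.
\end{equation}
If $sX=0$, this reduces to $r^2Q(x)+(s^2-2sY)Q(y)$. It is then non-negative when $sY\leq0$, and equal to $(r-s)^2Q(y)$ when $sY>0$, by \eqref{eq:axis}.

If $sX\neq0$, let $q(\alpha)\coloneqq Q(y+\alpha n)$ and define
\begin{equation}
F(\varrho\sin\alpha,\varrho\cos\alpha)\coloneqq\varrho^2q(\alpha)\,,\qquad\varrho>0\,,\quad0\leq\alpha\leq\theta\,.
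\end{equation}
The domain of $F$ is a plane sector, which is convex because $\theta<\pi$. In the orthonormal polar frame, the Hessian of $F$ is
\begin{equation}
\begin{pmatrix}q''+2q&q'\\q'&2q\end{pmatrix}.
\end{equation}
This is the restriction of the quadratic form $H_Q(y+\alpha n)$ to the span of $(n,0)$ and $(0,1)$, so $F$ is convex. Now $\nabla F(0,s)=(sq'(0),2sq(0))$, and the right-hand side of \eqref{eq:tangent} equals
\[
F(|X|,Y)-F(0,s)-\nabla F(0,s)\cdot(|X|,Y-s)\geq0\,.\qedhere
\]
\end{proof}

\begin{remark}
For $M=S^1_1$ the cone is the complex plane, $Y+iX=ze^{-iy}$ and $V+iU=\dot ze^{-iy}$. Then $E=|\dot z-\dot z^*|^2$, and \eqref{eq:identity} is Brenier's expansion. In higher dimension the curvature of the cone only enters through the second line of \eqref{eq:squares}, which we discard.
\end{remark}

To apply the lemma, we compare each path with the trajectory issued from its own initial point. Every $p\in\cone$ can be written as $p=[\varphi_0(\xi),m\lambda_0(\xi)]$. Here $m=m(p)\geq0$ is unique, and so is $\xi=\xi(p)$ unless $p=o$, in which case we choose it arbitrarily. The trajectory issued from $p$ is
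\begin{equation}
\Gamma(p):t\in[0,T]\mapsto\Gamma_t(p)\coloneqq[\varphi_t(\xi),m\lambda_t(\xi)]\,.
\end{equation}
The map $\Gamma:\cone\to\Omega$ commutes with multiplication of the radii, and $\Gamma(o)=\mathrm{o}$. It is continuous, including at the apex, since $\lambda$ is bounded above and away from zero.

\begin{theorem}\label{th:main}
Let $\varphi$ be a smooth geodesic whose pressure satisfies \eqref{eq:hess} with $\kappa\leq\pi^2/T^2$. Then $\bmu^*$ is a minimizer of problem \ref{prob:gen}. More precisely, every admissible $\bmu$ satisfies
\begin{equation}\label{eq:stability}
\A(\bmu)-\A(\bmu^*)\geq\Big(\frac{\pi^2}{T^2}-\kappa\Big)\int_\Omega\int_0^Td_\cone\big(z_t,\Gamma_t(z_0)\big)^2\ed t\ed\bmu(\z)\,.
\end{equation}
If $\kappa<\pi^2/T^2$, the minimizer is unique up to rescaling: every minimizer $\bmu$ satisfies $\mathrm{dil}_{\sigma,2}\,\bmu^{\mathrm{o}}=\bmu^*$, where $\sigma(\z)\coloneqq m(z_0)$.
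\end{theorem}

\begin{proof}
Let $\bmu$ be admissible; we may assume that $\A(\bmu)<+\infty$. The function $(p,p')\mapsto d_\cone(p',\Gamma_T(p))^2$ is continuous, $2$-homogeneous and non-negative, and it vanishes $\bgamma$-almost everywhere. Inserting it in \eqref{eq:coupling}, we find that
\begin{equation}\label{eq:endpoints}
z_T=\Gamma_T(z_0)\qquad\text{for $\bmu$-almost every }\z\,.
\end{equation}
Inserting instead the function $(p,p')\mapsto m(p)^2f(\xi(p))$, with $f\in C^0(M)$, we find that
\begin{equation}\label{eq:labels}
\int_\Omega m(z_0)^2f(\xi(z_0))\ed\bmu(\z)=\int_Mf\ed\rho_0\,.
\end{equation}
Since $\B$ is $2$-homogeneous, the choice $f=\B\circ[\varphi,\lambda]$ gives $\int\B(\Gamma(z_0))\ed\bmu=\int\B\ed\bmu^*$. By \eqref{eq:marginal}, the pressure term of $\B$ has the same integral with respect to $\bmu$ and $\bmu^*$. Therefore
\begin{equation}
\A(\bmu)-\A(\bmu^*)=\int_\Omega\B\ed\bmu-\int_\Omega\B\ed\bmu^*=\int_\Omega\B(\z)-\B(\Gamma(z_0))\ed\bmu(\z)\,.
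\end{equation}
By \eqref{eq:endpoints}, lemma \ref{lem:path} applies to almost every $\z$ with $\z^*=\Gamma(z_0)$; the case $z_0=o$ corresponds to $s\equiv0$. This proves \eqref{eq:stability}.

Suppose now that $\kappa<\pi^2/T^2$ and that $\bmu$ is a minimizer. By \eqref{eq:stability}, $\z=\Gamma(z_0)$ for $\bmu$-almost every $\z$. Hence, $\bmu^{\mathrm{o}}$-almost everywhere, $\sigma(\z)>0$ and $[x,r/\sigma(\z)]=[\varphi,\lambda](\xi(z_0))$. For a bounded continuous $\mathcal{F}:\Omega\to\R$, equation \eqref{eq:labels} with $f=\mathcal{F}\circ[\varphi,\lambda]$ then reads
\[
\int_\Omega\mathcal{F}\ed(\mathrm{dil}_{\sigma,2}\,\bmu^{\mathrm{o}})=\int_\Omega\mathcal{F}\ed\bmu^*\,.\qedhere
\]
\end{proof}

Theorem 6.4 and corollary 6.5 of \cite{GNV} are contained in the following special case.

\begin{corollary}\label{cor:GNV}
Let $M$ be a convex domain or the circle $S^1_1$, and let $\varphi$ be a smooth geodesic. If the first inequality in \eqref{eq:GNV} holds along all trajectories with $C_0=2$, then $\bmu^*$ is a minimizer of problem \ref{prob:gen}. If it is strict for $w\neq0$, then for every minimizer $\bmu$ the measure $\bmu^{\mathrm{o}}$ can be rescaled to $\bmu^*$.
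\end{corollary}

\begin{proof}
Here $\hat M=M$. Each $\varphi_t$ is onto, so the hypothesis bounds the eigenvalues of $H_P$ by $2\pi^2/T^2$ on the compact set $[0,T]\times M$. Let $2\kappa$ be the maximum of the largest eigenvalue on this set. Then $\kappa\leq\pi^2/T^2$, with strict inequality in the second case, and theorem \ref{th:main} applies.
\end{proof}

Convexity of $M$ plays no role in theorem \ref{th:main} once the pressure has been extended to $\hat M$. This gives the following statement on the diffeomorphism group.

\begin{corollary}\label{cor:short}
Let $\varphi$ be a smooth geodesic on $M$, which need not be convex. There exists $\tau>0$ such that, on every time interval of length less than $\tau$, the curve $\varphi$ is the unique solution of problem \ref{prob:det} between its endpoints, and minimizes the length $\int\sqrt{l(u_t)}\ed t$.
\end{corollary}

\begin{proof}
By compactness, \eqref{eq:hess} holds for some $\kappa>0$. Take $\tau\coloneqq\pi/\sqrt\kappa$, and relabel the interval as $[0,T]$ with $T<\tau$. Applied to the generalized flow of a smooth competitor $\psi$, inequality \eqref{eq:stability} shows that $\psi$ has strictly larger action than $\varphi$ unless $\psi=\varphi$. Finally, a competitor of length $\ell$ can be reparametrized on $[0,T]$ with action arbitrarily close to $\ell^2/T$. Hence $\ell^2\geq T\A(\bmu^*)$, which is at least the squared length of $\varphi$ by the Cauchy-Schwarz inequality.
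\end{proof}

\section{Examples and optimality of the constant}\label{sec:examples}

In this section we test the assumptions of theorem \ref{th:main} on uniform rotations.

\subsection{Rotation of a circle}
On $S^1_R$, the rotation $\varphi_t(x)=x+\omega t$, with $\omega>0$, is a geodesic with $\lambda=1$, $P=\omega^2$ and $H_P=2\omega^2I_2$. When $\omega T>\pi R$, a slower rotation has the same endpoints. When $\omega T=\pi R$, the opposite rotation has the same endpoints and the same action. For $R=1$ the threshold $\kappa=\pi^2/T^2$ is thus optimal, as observed in \cite{GV}, and uniqueness fails at the threshold. For $R<1$ the conclusion of the theorem is false, which explains our restriction on the radii.

\subsection{Rotation of a disc}
Let $M\subset\R^2$ be the disc of radius $\epsilon$ centered at the origin, and let $\varphi_t$ be the rotation of angle $\omega t$. This is a geodesic with $\lambda=1$ and $P=\omega^2|x|^2$, and
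\begin{equation}
H_P=2\omega^2\begin{pmatrix}(1+|x|^2)I_2&x\\x^T&|x|^2\end{pmatrix},\qquad\|H_P\|\leq2\omega^2(1+\epsilon+\epsilon^2)\,.
\end{equation}
If $\omega T>\pi$, the rotation with angular velocity $\omega-2\pi/T$ has the same endpoints and smaller action. Given $C_0>2$, choose $\omega$ such that $2\pi^2<2\omega^2T^2<C_0\pi^2$. For small $\epsilon$ all three inequalities in \eqref{eq:GNV} hold, and yet $\varphi$ is not a minimizer. Hence $C_0=2$ is the largest constant valid for all convex domains, even if the last two assumptions in \eqref{eq:GNV} are kept.

\appendix

\section{Proof of lemma \ref{lem:ac}}

\begin{proof}
We have $W_t\coloneqq(X_t,Y_t)=r_tN(x_t-y_t)$, where
\begin{equation}
N(w)\coloneqq\Big(\frac{\sin|w|}{|w|}\,w,\cos|w|\Big)\ \text{ if }|w|\leq\pi\,,\qquad N(w)\coloneqq(0,-1)\ \text{ if }|w|\geq\pi\,.
\end{equation}
The first expression is smooth, and the two agree for $|w|=\pi$. Thus $|N|=1$ and $N$ is Lipschitz, with some constant $K$, both on $\R^d$ and on a torus whose radii are at least $1$. It follows that $W$ is continuous, vanishes on $\{r=0\}$, and is locally absolutely continuous on $\{r>0\}$, where
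\begin{equation}
|\dot W|\leq k\coloneqq|\dot r|+Kr(|\dot x|+|\dot y|)\in L^1(0,T)\,.
\end{equation}
This gives $|W_{t_1}-W_{t_0}|\leq\int_{t_0}^{t_1}k\ed t$ whenever $r>0$ on $(t_0,t_1)$. If instead $r$ vanishes in this interval, let $t'$ and $t''$ be its first and last zeros in $[t_0,t_1]$. The bound holds on $[t_0,t']$ and on $[t'',t_1]$, and $W_{t'}=W_{t''}=0$, so it holds on $[t_0,t_1]$ as well.
\end{proof}

\end{document}
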